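\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{teo}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}

\title[Higher Sobolev regularity without bootstrap]{Higher Sobolev regularity\\ for the fractional $p-$Laplace equation:\\ a proof without bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the higher differentiability theorem of Brasco and Lindgren for equations of fractional $p-$Laplace type, with $p\ge 2$ and a measurable translation invariant kernel. It rests on a Caccioppoli-type inequality with the same cut-off function on both sides, which reduces the usual iteration on shrinking balls to the sum of a geometric series. All the original estimates are recovered, including their stability as $s\nearrow 1$.
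\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Aim of the paper}
Let $p\ge 2$ and let $u$ be a $p-$harmonic function in an open set $\Omega\subset\R^N$. It follows from the work of Uhlenbeck \cite{Uh} that
\[
\nabla u\in W^{\tau,p}_{loc}(\Omega),\qquad \mbox{ for } 0<\tau<\frac{2}{p}.
\]
Now take $0<s<1$ and replace the $p-$Dirichlet integral by the case $E=\R^N$ of
\[
[u]^p_{W^{s,p}(E)}=\int_E\int_E \frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy.
\]
The resulting operator is the {\it fractional $p-$Laplacian} $(-\Delta_p)^s$. A weak solution of $(-\Delta_p)^s u=f$ comes with $s$ derivatives only, so even the existence of its gradient has to be proved.

The nonlocal counterpart of Uhlenbeck's result is due to Brasco and Lindgren \cite[Theorem 1.5]{BL}, and it allows for merely measurable kernels. Their proof raises the order of differentiability step by step, on smaller and smaller balls, and so do the later developments in \cite{BDLMS,DKLN}. We show here that a single application of the equation, with a single cut-off function, gives the whole theorem.

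\subsection{Some definitions}
The setting is that of \cite{BL}, whose notation we keep. Throughout the paper $p\ge 2$, $p'=p/(p-1)$, $0<s<1$ and $0\le t\le s$. We write $\psi_h(x)=\psi(x+h)$ and $\delta_h\psi=\psi_h-\psi$.

\begin{defi}[Special spaces]
The space $\mathcal{X}^p_s$ is the $L^p$ space of the measure $(1+|x|)^{-N-s\,p}\,dx$ on $\R^N$. A function $\psi\in\mathcal{X}^p_s$ belongs to $\mathcal{Y}^{t,p}_s$ if, for some $h_0>0$, the quotients $\delta_h\psi/|h|^t$ with $0<|h|<h_0$ form a bounded subset of $\mathcal{X}^p_s$.
\end{defi}

\begin{defi}[Snail norms]
Given bounded open sets $F\Subset E$, put
\[
\mathrm{Snail}(\psi;x,E)^p=|E|^\frac{s\,p}{N}\int_{\R^N\setminus E}\frac{|\psi(y)|^p}{|x-y|^{N+s\,p}}\,dy,\qquad x\in E,
\]
and, with $d(F,E)=\mathrm{dist}(F,\R^N\setminus E)$,
\[
\begin{split}
\langle\psi\rangle^p_{\mathcal{X}^p_s(F;E)}&=\int_E|\psi|^p\,dx+\int_F \mathrm{Snail}(\psi;x,E)^p\,dx,\\
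\langle\psi\rangle^p_{\mathcal{Y}^{t,p}_s(F;E)}&=\sup_{0<|h|<\frac12\,d(F,E)}\int_F \mathrm{Snail}\left(\frac{\delta_h\psi}{|h|^t};x,E\right)^p dx.
\end{split}
\]
Both quantities are finite for $\psi\in\mathcal{Y}^{t,p}_s$.
\end{defi}

\begin{defi}[Local weak solutions]
Let $\Lambda\ge 1$ and let $K$ be a measurable function with
\begin{equation}
\label{kernel}
\frac1\Lambda\,|z|^{N+s\,p}\le K(z)\le\Lambda\,|z|^{N+s\,p},\qquad z\in\R^N.
\end{equation}
Set $J_p(a)=|a|^{p-2}\,a$. For $f\in L^{p'}_{loc}(\Omega)$, a {\it local weak solution} of $(-\Delta_{p,K})^s u=f$ in $\Omega$ is a function $u\in W^{s,p}_{loc}(\Omega)\cap\mathcal{X}^p_s$ such that
\begin{equation}
\label{weak}
\int_{\R^N}\int_{\R^N}\frac{J_p(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{K(x-y)}\,dx\,dy=\int_\Omega f\,\varphi\,dx
\end{equation}
whenever $\varphi\in W^{s,p}(\Omega)$ has compact support in $\Omega$ and is extended by zero.
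\end{defi}

\subsection{Main result}
The statement involves the two exponents
\begin{equation}
\label{exponents}
\kappa=\frac{t+s\,p}{p-1}\quad\mbox{ and }\quad \Gamma=\frac{1+t+s\,p}{p},\qquad \mbox{ which satisfy }\quad \Gamma-1=\frac{\kappa-1}{p'}.
\end{equation}
The size of the data on a ball $B_R\Subset\Omega$ is measured, as in \cite{BL}, by
\begin{equation}
\label{AR}
\begin{split}
\mathcal{A}_R(u,f)&=R^{s\,p}\,[u]^p_{W^{s,p}(B_R)}+\frac{1}{s\,(1-s)}\,\|u\|^p_{L^p(B_R)}\\
&+\frac1s\,\langle u\rangle^p_{\mathcal{X}^p_s(B_{\frac34R};B_R)}+R^{t\,p}\,\langle u\rangle^p_{\mathcal{Y}^{t,p}_s(B_{\frac34R};B_{\frac78R})}\\
&+R^{s\,p\,p'}\left(R^{s\,p'}\,[(1-s)\,f]^{p'}_{W^{s,p'}(B_R)}+\frac{1}{s\,(1-s)}\,\|(1-s)\,f\|^{p'}_{L^{p'}(B_R)}\right).
\end{split}
\end{equation}

\begin{teo}[Brasco--Lindgren]
\label{teo:main}
Assume that $p\ge2$, $0<s<1$, $0\le t\le s$, that $K$ satisfies \eqref{kernel} and that $f\in W^{s,p'}_{loc}(\Omega)$. Let $u\in W^{s,p}_{loc}(\Omega)\cap\mathcal{Y}^{t,p}_s$ be a local weak solution of $(-\Delta_{p,K})^su=f$ in $\Omega$, and let $B_R\Subset\Omega$ be any ball.
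\begin{itemize}
\item[{\it i)}] If $\boxed{t+s\,p\le p-1}$ and $s\le\tau<\kappa$, then $u\in W^{\tau,p}_{loc}(\Omega)$ and
\begin{equation}
\label{main1}
[u]^p_{W^{\tau,p}(B_{R/2})}\le \mathcal{C}_1\,\frac{(1-s)\,\mathcal{A}_R(u,f)}{R^{\tau\,p}},
\end{equation}
where $\mathcal{C}_1=\mathcal{C}_1(N,p,s,\Lambda,t,\tau)$.
\vskip.2cm
\item[{\it ii)}] If $\boxed{t+s\,p>p-1}$ and $0<\tau<\Gamma-1$, then $u\in W^{1,p}_{loc}(\Omega)$, $\nabla u\in W^{\tau,p}_{loc}(\Omega)$ and
\begin{align}
\label{main2}
\|\nabla u\|^p_{L^p(B_{R/2})}&\le\frac{\mathcal{C}}{(\Gamma-1)^{p\,p'}}\,\frac{(1-s)\,\mathcal{A}_R(u,f)}{R^p},\\
\label{main3}
[\nabla u]^p_{W^{\tau,p}(B_{R/2})}&\le\frac{\mathcal{C}}{(\Gamma-1)^{p\,p'}\,(\Gamma-1-\tau)\,\tau}\,\frac{(1-s)\,\mathcal{A}_R(u,f)}{R^{p\,(1+\tau)}},
\end{align}
where $\mathcal{C}=\mathcal{C}(N,p,\Lambda)$.
\end{itemize}
\end{teo}

\begin{oss}[Comparison with the original statement]
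To obtain \cite[Theorem 1.5]{BL}, drop the factor $1-s$ and take $\mathcal{C}_2=\mathcal{C}_3=\mathcal{C}\,(\Gamma-1)^{-p\,p'}$ there. The version of \eqref{main3} in \cite{BL} is set on the smaller ball $B_{R/4}$ and has the further factor $(2-\Gamma)^{-p}\,(\Gamma-1)^{-p}\ge1$. The uniform estimates of \cite[Remark 1.6]{BL} follow too, see Subsection \ref{sec:robust}.
\end{oss}

\subsection{Comments}
\begin{itemize}
\item{({\it About the proof\,})} We use one cut-off function $\eta$ and prove that
\begin{equation}
\label{intro}
(1-s)\,[\eta\,\delta_hu]^p_{W^{s,p}(\R^N)}\le C\,|h|^t\,\|\eta\,\delta_hu\|_{L^p(\R^N)}.
\end{equation}
The error produced by the cut-off contains the product
\[
|\delta_hu(x)|\,|\delta_hu(y)|\,|\eta(x)-\eta(y)|^2.
\]
For one of the two differences of $u$, the decay $|h|^t$ given by the hypotheses is enough. If $\eta$ is a square, the other one can keep the weight $\eta$. A single H\"older inequality then handles short and long range interactions together.
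\par
Since \eqref{intro} has the same function on both sides, no change of ball is needed. The quantity $m(h)=1+\|\delta_h(\eta\,u)\|_{L^p}/|h|$ satisfies
\[
m(h)^\frac1{p'}\le m(2\,h)^\frac1{p'}+C\,|h|^{\Gamma-1},
\]
which telescopes. The resulting geometric sum stays bounded as $h\to0$ exactly in case {\it ii)}. This replaces the iteration of \cite[Section 4]{BL}, together with the comparison of tails on different balls and the separate treatment of an intermediate exponent equal to $1$.
\par
Finally, we keep track of mixed differences $\delta_k\delta_h$. The fractional differentiability of the gradient then follows from the triangle inequality, in place of the Besov embedding proved with the heat kernel in \cite[Appendix A]{BL}.
\vskip.2cm
\item{({\it Borrowed ideas\,})} We take from \cite{BL} the discrete differentiation of the equation, and the idea of reading a Gagliardo seminorm of $\delta_hu$ as a bound on second differences. A quadratic power of the cut-off is used for all $p\ge2$ also in \cite{BDLMS}. Identity \eqref{ims} is the algebra behind the nonlocal IMS localization formula, see \cite{LY,FLS}. Cut-off functions with $|\nabla\eta|^2\le C\,\eta$ are familiar from Bernstein's method. Dyadic summation of second differences goes back to Marchaud \cite{Ma} and Zygmund \cite{Zy}, and Lemma \ref{lm:improving} is a nonlinear variant of Marchaud's inequality. The facts in Subsection \ref{sec:differences} are standard, see \cite[Lemma A.1]{BLP} and \cite[Propositions 2.6 and 2.7]{BL}. We prove all that we use.
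\vskip.2cm
\item{({\it Previous results\,})} After \cite{BL}, the closest works are those of B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei \cite{BDLMS}, for $f=0$, and of Diening, Kim, Lee and Nowak \cite{DKLN}. Both concern the model kernel $K(z)=|z|^{N+s\,p}$. For this kernel they go beyond Theorem \ref{teo:main}, since they reach higher exponents and need no differentiability at infinity. We do not reprove these improvements. Both papers rely on a finite iteration and on Besov-type embeddings, to which they add a tail estimate and a localization argument, respectively. Related iterations appear in \cite{BLS}, in the recent paper \cite{BDLM} and, for the Dirichlet problem, in \cite{BLN}.
\par
The linear case is treated by Cozzi \cite{Co}. For measurable kernels that are not translation invariant, a small gain of differentiability is obtained in \cite{KMS,Sc,LS}. We know of no earlier proof of Theorem \ref{teo:main} that avoids the bootstrap.
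\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains the notation and two facts on finite differences. Inequality \eqref{intro} and the telescoping argument are in Section \ref{sec:basic}, and Theorem \ref{teo:main} is deduced in Section \ref{sec:proof}. The one pointwise inequality that we need is proved in Appendix \ref{sec:pointwise}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The norm of $L^p(\R^N)$ is denoted by $\|\cdot\|_p$. On $\R^{2N}=\R^N\times\R^N$ we use
\[
\D\psi(x,y)=\psi(x)-\psi(y),\qquad \rho(x,y)=\min\{1,|x-y|\},\qquad d\nu=\frac{(1-s)\,dx\,dy}{|x-y|^{N+s\,p}}.
\]
Integration in polar coordinates gives
\begin{equation}
\label{rho}
\int_{\R^{2N}}\rho^p\,|\psi(x)|^p\,d\nu=\int_{\R^{2N}}\rho^p\,|\psi(y)|^p\,d\nu=\frac{N\,|B_1|}{s\,p}\,\|\psi\|_p^p.
\end{equation}

\subsection{Gagliardo seminorms and finite differences}
\label{sec:differences}
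Let $0<\tau<\beta\le1$. If $\|\psi\|_p\le M$ and $\|\delta_h\psi\|_p\le M\,|h|^\beta$ for $|h|<1$, then by splitting the integral at $|h|=1$ we find
\begin{equation}
\label{toSobolev}
[\psi]^p_{W^{\tau,p}(\R^N)}=\int_{\R^N}\frac{\|\delta_h\psi\|_p^p}{|h|^{N+\tau\,p}}\,dh\le\frac{C(N,p)\,M^p}{(\beta-\tau)\,\tau}.
\end{equation}
In the opposite direction we have the following estimate.

\begin{lm}
\label{lm:differences}
Let $1\le q<\infty$, $h\ne0$, and let $E,U\subset\R^N$ be open sets with $E+B_{2|h|}(0)\subset U$. Then, for $\psi\in W^{s,q}(U)$,
\[
\|\delta_h\psi\|^q_{L^q(E)}\le C(N,q)\,(1-s)\,|h|^{s\,q}\,[\psi]^q_{W^{s,q}(U)}.
\]
\end{lm}
\begin{proof}
Let $I(r)$ be the integral of $|\D\psi|^q\,dx\,dy$ over $\{(x,y)\in U\times U:\,|x-y|<r\}$. Given $0<r<|h|$, choose an integer $n$ with $|h|/r\le n\le2\,|h|/r$ and put $k=h/n$. Average the inequality
\[
|\delta_k\psi(x)|^q\le2^{q-1}\,\big(|\psi(x+k)-\psi(y)|^q+|\psi(x)-\psi(y)|^q\big)
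\]
over $y\in B_{r/2}(x+k/2)$ and integrate in $x$. This gives $\|\delta_k\psi\|^q_{L^q(E+j\,k)}\le C\,r^{-N}\,I(r)$ for $0\le j<n$. As $\delta_h\psi=\sum_{j=0}^{n-1}(\delta_k\psi)_{j\,k}$, it follows that
\[
r^q\,\|\delta_h\psi\|^q_{L^q(E)}\le C\,|h|^q\,r^{-N}\,I(r).
\]
Multiply by $r^{-1-s\,q}$ and integrate over $0<r<|h|$. By Fubini's theorem,
\[
\frac{|h|^{q\,(1-s)}}{q\,(1-s)}\,\|\delta_h\psi\|^q_{L^q(E)}\le C\,|h|^q\int_0^\infty\frac{I(r)}{r^{N+s\,q+1}}\,dr=\frac{C\,|h|^q}{N+s\,q}\,[\psi]^q_{W^{s,q}(U)}.\qedhere
\]
\end{proof}

\section{Basic estimates}
\label{sec:basic}

In this section $u$, $f$ and $K$ are as in Theorem \ref{teo:main}, balls are centered at the origin, and we assume
\begin{equation}
\label{normal}
B_1\Subset\Omega\qquad\mbox{ and }\qquad(1-s)\,\mathcal{A}_1(u,f)\le1.
\end{equation}
We fix $0<s_0\le s$. Here and in Section \ref{sec:proof}, {\it the constants $C$ depend only on $N$, $p$, $\Lambda$ and $s_0$}. We first spell out the information contained in \eqref{normal}.

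\begin{lm}
Let $S=B_{5/8}\times\R^N$ and $0<|h|<1/16$. Then $\|u\|_{L^p(B_1)}\le1$ and
\begin{gather}
\label{data1}
\|\delta_hu\|_{L^p(B_{7/8})}+(1-s)\,\|\delta_hf\|_{L^{p'}(B_{7/8})}\le C\,|h|^s\le C\,|h|^t,\\
\label{data2}
\int_S\big(|\D u|^p+|\D u_h|^p\big)\,d\nu\le C,\qquad\qquad\int_S\rho^p\,|\delta_hu(y)|^p\,d\nu\le C\,|h|^{t\,p}.
\end{gather}
\end{lm}
\begin{proof}
The bound on $u$ is immediate from \eqref{AR}, and \eqref{data1} is Lemma \ref{lm:differences} for $u$ and $(1-s)\,f$, with $E=B_{7/8}$ and $U=B_1$.

The first integral in \eqref{data2} is at most $2\int_{B_{3/4}\times\R^N}|\D u|^p\,d\nu$. We split it according to whether $y\in B_1$ or not. In the latter case $\rho\ge1/4$, so by \eqref{rho} we get the bound
\[
C\,\Big((1-s)\,[u]^p_{W^{s,p}(B_1)}+\|u\|^p_{L^p(B_1)}+(1-s)\,\langle u\rangle^p_{\mathcal{X}^p_s(B_{3/4};B_1)}\Big)\le C.
\]
We split the second integral according to whether $y\in B_{7/8}$ or not. By \eqref{rho} and \eqref{data1}, it is at most
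\[
C\,\|\delta_hu\|^p_{L^p(B_{7/8})}+C\,(1-s)\,|h|^{t\,p}\,\langle u\rangle^p_{\mathcal{Y}^{t,p}_s(B_{3/4};B_{7/8})}\le C\,|h|^{t\,p}.\qedhere
\]
\end{proof}

\subsection{Caccioppoli-type inequality}
Fix $\zeta\in C^\infty_0(B_{5/8})$ with $0\le\zeta\le1$ and $\zeta\equiv1$ on $B_{1/2}$. Our cut-off function is $\eta=\zeta^2$. Since $\D\eta=(\zeta(x)+\zeta(y))\,\D\zeta$, it satisfies
\begin{equation}
\label{cutoff}
|\D\eta|^2\le C\,\big(\eta(x)+\eta(y)\big)\,\rho^2.
\end{equation}

\begin{prop}
\label{prop:caccioppoli}
For $0<|h|<1/16$ we have
\[
(1-s)\,[\eta\,\delta_hu]^p_{W^{s,p}(\R^N)}\le C\,|h|^t\,\|\eta\,\delta_hu\|_p.
\]
\end{prop}
\begin{proof}
Put $w=\delta_hu$ and $d\mu=(1-s)\,dx\,dy/K(x-y)$. The measure $\mu$ is invariant under $(x,y)\mapsto(x+h,y+h)$, and $\nu/\Lambda\le\mu\le\Lambda\,\nu$. The function $\varphi=\eta^2\,w$ belongs to $W^{s,p}(\R^N)$ and is supported in $B_{5/8}$. We can therefore test \eqref{weak} with $\varphi_{-h}-\varphi$, which gives
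\begin{equation}
\label{tested}
\int_{\R^{2N}}\big(J_p(\D u_h)-J_p(\D u)\big)\,\D(\eta^2\,w)\,d\mu=(1-s)\int_{B_{5/8}}\delta_hf\,\eta^2\,w\,dx\le C\,|h|^t\,\|\eta\,w\|_p.
\end{equation}
The first integral converges absolutely by \eqref{data2}, and the inequality comes from \eqref{data1}.

Now apply Lemma \ref{lm:pointwise} with $a=\D u_h$, $b=\D u$ and the values of $w$ and $\eta$ at $x$ and $y$. Since $|\D\eta|\le C\,\rho$, we obtain
\begin{equation}
\label{applied}
|\D(\eta\,w)|^p\le4^{p-2}\,\big(J_p(\D u_h)-J_p(\D u)\big)\,\D(\eta^2\,w)+C\,G^{p-2}\,|w(x)|\,|w(y)|\,|\D\eta|^2,
\end{equation}
where
\[
G=|\D u_h|+|\D u|+\rho\,\min\{|w(x)|,|w(y)|\}.
\]
The function $G$ is symmetric in $(x,y)$, and $\int_SG^p\,d\nu\le C$ by \eqref{data2}. We use \eqref{cutoff}, the symmetry of $G$ and $\nu$, and H\"older's inequality:
\[
\begin{split}
\int_{\R^{2N}}&G^{p-2}\,|w(x)|\,|w(y)|\,|\D\eta|^2\,d\nu\le C\int_SG^{p-2}\,\big(\rho\,|\eta(x)\,w(x)|\big)\,\big(\rho\,|w(y)|\big)\,d\nu\\
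&\le C\left(\int_SG^p\,d\nu\right)^\frac{p-2}{p}\left(\int_S\rho^p\,|\eta(x)\,w(x)|^p\,d\nu\right)^\frac1p\left(\int_S\rho^p\,|w(y)|^p\,d\nu\right)^\frac1p\\
&\le C\,\|\eta\,w\|_p\,|h|^t.
\end{split}
\]
The last step is \eqref{rho} and \eqref{data2}. When $p=2$ the factors containing $G$ are absent. Integrating \eqref{applied} with respect to $\mu$ and inserting this bound and \eqref{tested}, we get the claim.
\end{proof}

The equation will not be used again. From now on we work with
\[
v=\eta\,u\qquad\mbox{ and }\qquad m(h)=1+\frac{\|\delta_hv\|_p}{|h|},\quad h\ne0.
\]
Note that $\|v\|_p\le1$, so that $m(h)$ is finite, and $m(h)\le3$ for $|h|\ge1$.

\begin{coro}[Mixed differences]
Whenever $|k|=|h|>0$, we have
\begin{equation}
\label{mixed}
\|\delta_k\delta_hv\|_p\le C\,|h|^\Gamma\,m(h)^\frac1p.
\end{equation}
\end{coro}
\begin{proof}
The left-hand side is at most $4$ and $0<\Gamma<2$, so we may assume $|h|<1/16$. Setting $z=u_h\,\delta_h\eta$, we have
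\[
\delta_hv=\eta\,\delta_hu+z\qquad\mbox{ and }\qquad\delta_kz=(\delta_ku)_h\,\delta_h\eta+u_{h+k}\,\delta_k\delta_h\eta.
\]
In $z$ and $\delta_kz$, only the values of $u$ and $\delta_ku$ on $B_{3/4}$ matter. Since $\eta$ is smooth, \eqref{data1} yields $\|z\|_p\le C\,|h|$ and $\|\delta_kz\|_p\le C\,|h|^{1+s}$. In particular $\|\eta\,\delta_hu\|_p\le C\,|h|\,m(h)$. By Lemma \ref{lm:differences} with $E=U=\R^N$ and Proposition \ref{prop:caccioppoli},
\[
\|\delta_k\delta_hv\|_p\le\|\delta_k(\eta\,\delta_hu)\|_p+\|\delta_kz\|_p\le C\,|h|^s\,\big(|h|^{1+t}\,m(h)\big)^\frac1p+C\,|h|^{1+s}.
\]
This implies \eqref{mixed}, because $\Gamma=s+(1+t)/p\le1+s$ and $m\ge1$.
\end{proof}

\subsection{Improving Lemma}
Inequality \eqref{mixed} can be solved for $m$.

\begin{lm}
\label{lm:improving}
For every $h\ne0$ we have
\begin{equation}
\label{series}
m(h)^\frac1{p'}\le3+C\sum_{j\ge0\,:\ 2^j|h|<1}\big(2^j\,|h|\big)^{\Gamma-1}.
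\end{equation}
\end{lm}
\begin{proof}
The identity
\begin{equation}
\label{dyadic}
2\,\delta_hv=\delta_{2h}v-\delta_h\delta_hv
\end{equation}
and \eqref{mixed} with $k=h$ give $m(h)\le m(2\,h)+C\,|h|^{\Gamma-1}\,m(h)^{1/p}$. Hence
\[
m(h)^\frac1{p'}\le m(2\,h)^\frac1{p'}+C\,|h|^{\Gamma-1}.
\]
Indeed, this is obvious if $m(h)\le m(2\,h)$, and otherwise it follows on dividing by $m(h)^{1/p}$. Add up these inequalities for $h,2\,h,4\,h,\dots$, until the increment has length at least $1$. At that point $m\le3$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:proof}

\subsection{Scaling}
Let $x_0$ be the center of $B_R$. We may assume $\mathcal{A}_R(u,f)>0$, since otherwise $u=0$ in $B_R$. For $\lambda>0$ set
\[
\widetilde u(x)=\lambda\,u(x_0+R\,x),\qquad\widetilde f(x)=\lambda^{p-1}\,R^{s\,p}\,f(x_0+R\,x),\qquad\widetilde K(z)=\frac{K(R\,z)}{R^{N+s\,p}}.
\]
These satisfy the hypotheses in $(\Omega-x_0)/R$, with the same $\Lambda$, and
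\[
\mathcal{A}_1(\widetilde u,\widetilde f)=\lambda^p\,R^{-N}\,\mathcal{A}_R(u,f).
\]
The estimates \eqref{main1}--\eqref{main3} are invariant under this change. It is thus enough to prove them when $B_R=B_1(0)$ and $(1-s)\,\mathcal{A}_1(u,f)=1$. Then Section \ref{sec:basic} applies, and $v=u$ on $B_{1/2}$. The local regularity in $\Omega$ follows from the estimates by covering.

\subsection{Case $t+s\,p\le p-1$}
Here $\kappa\le1$. Take $\beta$ with $\tau<\beta\le\kappa$ and $\beta<1$. By \eqref{exponents} we have $\Gamma-1\ge(\beta-1)/p'$, so the sum in \eqref{series} is at most
\[
\sum_{j=0}^\infty\big(2^j\,|h|\big)^\frac{\beta-1}{p'}\le\frac{C}{1-\beta}\,|h|^\frac{\beta-1}{p'}.
\]
Therefore
\begin{equation}
\label{nikolskii}
\|\delta_hv\|_p\le|h|\,m(h)\le\frac{C}{(1-\beta)^{p'}}\,|h|^\beta,\qquad\mbox{ for }0<|h|<1.
\end{equation}
With $\beta=(\tau+\kappa)/2$ and $s_0=s$, estimate \eqref{main1} now follows from \eqref{toSobolev}.

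\subsection{Case $t+s\,p>p-1$}
Here $\theta=\Gamma-1$ lies in $(0,1)$. Moreover $s>(p-1)/(p+1)\ge1/3$, so we can take $s_0=1/3$ and the constants depend on $N$, $p$ and $\Lambda$ only. The sum in \eqref{series} is at most $\sum_{i\ge0}2^{-i\,\theta}\le C/\theta$. Together with \eqref{mixed}, this gives
\begin{equation}
\label{bounded}
m(h)\le C\,\theta^{-p'}\qquad\mbox{ and }\qquad\|\delta_k\delta_hv\|_p\le C\,\theta^{1-p'}\,|h|^{1+\theta},\qquad\mbox{ for }|k|=|h|>0.
\end{equation}
Fix a unit vector $e$ and let $Q_r=\delta_{r\,e}v/r$ for $r>0$. By \eqref{dyadic} and \eqref{bounded},
\[
\|Q_{2r}-Q_r\|_p=\frac{\|\delta_{r\,e}\delta_{r\,e}v\|_p}{2\,r}\le C\,\theta^{1-p'}\,r^\theta.
\]
Thus $\{Q_{2^{-j}r}\}_{j\ge0}$ is a Cauchy sequence in $L^p(\R^N)$. Its limit is the distributional derivative $\partial_ev$. From the bound on $m$, and by summing the last estimate over the scales $2^{-j}\,r$, we get
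\[
\|\partial_ev\|_p\le C\,\theta^{-p'}\qquad\mbox{ and }\qquad\|\partial_ev-Q_r\|_p\le C\,\theta^{-p'}\,r^\theta.
\]
The first inequality, for the coordinate directions, proves \eqref{main2}. Given $k\ne0$, we use the second one with $r=|k|$, and \eqref{bounded} once more:
\[
\|\delta_k\partial_ev\|_p\le2\,\|\partial_ev-Q_r\|_p+\frac{\|\delta_k\delta_{r\,e}v\|_p}{r}\le C\,\theta^{-p'}\,|k|^\theta.
\]
Now \eqref{toSobolev} with $\psi=\partial_ev$ and $\beta=\theta$ gives \eqref{main3}. The theorem is proved.\qed

\begin{oss}[The limiting exponent]
If $\kappa<1$, the choice $\beta=\kappa$ is allowed in \eqref{nikolskii}. Hence $u$ belongs locally to the Nikol'skii space of order exactly $\kappa$, an exponent which the iteration in \cite{BL} only approaches. If $\kappa=1$, then \eqref{series} gives $\|\delta_hv\|_p\le C\,|h|\,(1+\log(1/|h|))^{p'}$ for $0<|h|<1$.
\end{oss}

\subsection{Robust estimate for $s\nearrow1$}
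\label{sec:robust}
Suppose, as in \cite[Remark 1.6]{BL}, that $t+s\,(p+1)\ge\ell_0>p$. Then
\[
p\,(\Gamma-1)>1-s\qquad\mbox{ and }\qquad p\,(\Gamma-1)\ge1-p\,(1-s).
\]
Adding $p$ times the first inequality to the second, we find $\Gamma-1>1/(p\,(p+1))$. The factor $(\Gamma-1)^{-p\,p'}$ in \eqref{main2} and \eqref{main3} is thus bounded in terms of $p$ alone. This gives both estimates of that remark, even without their factor $(\ell_0-p)^{-p}$, which is at least $2^{-p}$.

\appendix

\section{A pointwise inequality}
\label{sec:pointwise}

For $p=2$, all powers with exponent $p-2$ are understood to be equal to $1$.

\begin{lm}
\label{lm:pointwise}
Let $p\ge2$, $\eta_1,\eta_2\in[0,1]$, and let $a,b,w_1,w_2\in\R$ satisfy $a-b=w_1-w_2$. Set
\[
X=\eta_1\,w_1-\eta_2\,w_2\qquad\mbox{ and }\qquad Y=\min\{|w_1|,|w_2|\}\,|\eta_1-\eta_2|.
\]
Then, for a constant $C=C(p)$,
\[
|X|^p\le4^{p-2}\,\big(J_p(a)-J_p(b)\big)\,(\eta_1^2\,w_1-\eta_2^2\,w_2)+C\,\big(|a|+|b|+Y\big)^{p-2}\,|w_1\,w_2|\,(\eta_1-\eta_2)^2.
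\]
\end{lm}
\begin{proof}
We have $J_p(a)-J_p(b)=A\,(w_1-w_2)$, where
\[
A=(p-1)\int_0^1|b+\sigma\,(a-b)|^{p-2}\,d\sigma.
\]
Among intervals of a given length, the mean of $|\xi|^{p-2}$ is smallest on the one centered at $0$. Thus
\[
2^{2-p}\,|a-b|^{p-2}\le A\le(p-1)\,\big(|a|+|b|\big)^{p-2}.
\]
Next, from
\[
X=\eta_1\,(w_1-w_2)+w_2\,(\eta_1-\eta_2)=\eta_2\,(w_1-w_2)+w_1\,(\eta_1-\eta_2)
\]
we see that $|X|\le|a-b|+Y$. So either $|X|\le2\,|a-b|$ or $|X|\le2\,Y$, and in both cases
\[
|X|^p\le4^{p-2}\,A\,X^2+2^p\,Y^p.
\]
To conclude, insert the identity
\begin{equation}
\label{ims}
X^2=(w_1-w_2)\,(\eta_1^2\,w_1-\eta_2^2\,w_2)+w_1\,w_2\,(\eta_1-\eta_2)^2,
\end{equation}
and use the upper bound for $A$ together with $Y^p\le Y^{p-2}\,|w_1\,w_2|\,(\eta_1-\eta_2)^2$.
\end{proof}

\end{document}
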